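\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\bf\large Global uniqueness in passive imaging from one surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the recovery of a bounded potential in $\RR^d$, $d\ge2$, from the imaginary part of the outgoing Green function at one frequency, with both points on one surface surrounding the support. We prove global uniqueness for real potentials, with no regularity assumption on the surface and no spectral assumption. This solves a problem of Agaltsov, Hohage and Novikov, who obtained local uniqueness. For complex potentials in $\RR^3$ we prove the same result under axial symmetry. We also prove it for spherically symmetric potentials with a Coulomb tail, where two spheres were needed before. Without symmetry, complex potentials are determined by the data on any smooth non-analytic piece of surface outside the scatterer.
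\end{abstract}

\section{Introduction}

We consider the Schr\"odinger equation
\begin{equation}\label{eq}
L_v\psi:=-\Delta\psi+v\psi-\kappa^2\psi=f\quad\text{in }\RR^d,\qquad d\ge2,\quad \kappa>0 .
\end{equation}
Let $\U$ be an exterior region, by which we mean any connected open set with compact complement $K$. Put $Y=\partial\U$. We assume that
\begin{gather}
v\in L^\infty(\RR^d),\qquad v=0\ \text{ a.e. in }\U, \label{v1}\\
\text{the only solution of $L_v\psi=0$ in $\RR^d$ with }\ \partial_r\psi-i\kappa\psi=o(r^{(1-d)/2}),\ r=|x|\to\infty,\ \text{ is }\psi=0. \label{v2}
\end{gather}
Condition \eqref{v2} holds automatically if $\Im v\le0$; see \cite{CK}. Let $R_v^+(x,y)$ be the outgoing Green function for \eqref{eq}. For real $v$, the function $\Im R_v^+$ is, up to a factor, the density of the spectral measure of $-\Delta+v$. In passive imaging it is obtained from cross correlations of random fields.

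Our subject is the problem of finding $v$ from $\Im R_v^+$ on $Y\times Y$ at fixed $\kappa$. It was posed for real $v$ in \cite{AHN1}, as the fixed energy version of a question of Gelfand, Krein and Levitan recorded in \cite{Ber}. We show that these data determine every real $v$; see Theorem 1 in Section 2. We then treat several classes of complex potentials; see Theorems 2--5.

The closest earlier results are the following.
\begin{itemize}
\item In \cite{AHN1}, uniqueness is proved for real potentials in a small neighbourhood of a reference potential that satisfies certain spectral conditions, with $Y\in C^{2,1}$.
\item In \cite{N}, global uniqueness is proved for complex $v$ in $\RR^3$. The data are given on a piece of a plane that misses the scatterer, or on a piece of an analytic surface bounding a domain $\mathcal B$ with $\overline{\mathcal B}\subset\U$, where $\kappa^2$ is not a Dirichlet eigenvalue of $\mathcal B$. See \cite{NN} for $d=2$. The method is to recover a radiation solution from its imaginary part. This is impossible on a sphere surrounding the scatterer \cite[Example 1]{N}.
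\item Global uniqueness from {\it two} surrounding surfaces, under non-resonance conditions, is proved in \cite{AHN2} for spherically symmetric potentials, and in \cite[Remark 8]{N} and \cite{MH} without symmetry. The work \cite{MH} treats more general covariance data. Its examples of non-uniqueness for one surface involve an unknown source strength and do not concern $\Im R_v^+$.
\end{itemize}

Our starting point is an identity of \cite{AHN1}, by which $\Im R_v^+$ fixes $\Re R_v^+$ up to finitely many signs. In \cite{AHN1} the signs are controlled by a perturbation argument. We use instead that changing them alters the Green operator by an operator of finite rank, and that no change of the potential can do so. For complex potentials the identity is not available for $\Im R_v^+$. Under symmetry we restore it by continuation in the angular momentum.

The results are stated in Section 2 and proved in Sections 3--9.

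\section{Main results}

We write $R_j^+=R_{v_j}^+$ and consider the condition
\begin{equation}\label{data}
\Im\big(R_1^+-R_2^+\big)(x,y)=0\qquad\text{for all }x,y\in Y .
\end{equation}
In Theorems 1--3 this kernel is continuous in each variable; see Subsection 3.2. Our key result is the following.

\begin{theorem}
Let $d\ge2$, $\kappa>0$, and let $\U$ be any exterior region. Let $v_1,v_2$ be real potentials satisfying \eqref{v1}. Then \eqref{data} implies $v_1=v_2$.
\end{theorem}

The supports may touch $Y$, the set $Y$ may be arbitrarily rough, and $\kappa^2$ may be an interior eigenvalue. A real potential is also distinguished from all absorbing ones.

\begin{theorem}
Let $d=2$ or $3$. Let $v_1,v_2$ satisfy \eqref{v1}, with $\Im v_1=0$ and $\Im v_2\le0$. Then \eqref{data} implies $v_1=v_2$.
\end{theorem}

In the next two theorems both potentials are complex, with no sign condition.

\begin{theorem}
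Let $d=3$, and let $v_1,v_2$ satisfy \eqref{v1}, \eqref{v2}. Suppose that $\U$, $v_1$ and $v_2$ are invariant under the rotations about some axis. Then \eqref{data} implies $v_1=v_2$.
\end{theorem}

\begin{theorem}
Let $v_j(x)=\tilde v_j(|x|)\in L^\infty(\RR^3)$, $j=1,2$, with $\tilde v_j(r)=\alpha/r$ for $r\ge r_0$, where $\alpha\in\RR$. Suppose that $\kappa$ is not a pole of the outgoing Green functions $R_j^+$, defined as in \cite{AHN2}. If \eqref{data} holds for $x\ne y$ on one sphere $Y=\{|x|=r_1\}$, $r_1\ge r_0$, then $v_1=v_2$.
\end{theorem}

\begin{remark}\rm
In \cite{AHN1,AHN2} the acoustic problem at two frequencies is reduced to the Schr\"odinger problem at each frequency. Through that reduction, Theorem 1 makes the two-frequency result of \cite{AHN1} on density and compressibility global. Theorem 4 removes the second observation height from the helioseismic result of \cite{AHN2}.
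\end{remark}

We turn to measurements on parts of surfaces. The kernel $R_1^+-R_2^+$ is real-analytic in $(x,y)$ when both points are outside the supports. This gives the following.

\begin{corollary}
In Theorems 1--3, suppose that $Y$ is a connected real-analytic hypersurface disjoint from the supports of $v_1,v_2$. Then it suffices to have \eqref{data} on $\D\times\D'$, for any non-empty open $\D,\D'\subset Y$.
\end{corollary}

\begin{theorem}
Let $d\ge2$, and let $v_1,v_2$ be complex potentials satisfying \eqref{v1}, \eqref{v2}. Let each of the sets $\D,\D'\subset\U$ be of one of the following types:

{\rm(a)} a $C^\infty$ hypersurface, however small, which is not real-analytic;

{\rm(b)} the boundary of a non-empty bounded open set $\mathcal B$ with $\overline{\mathcal B}\subset\U$, or any non-empty open part of this boundary if it is a connected real-analytic hypersurface.

\noindent If $\Im(R_1^+-R_2^+)=0$ on $\D\times\D'$, then $v_1=v_2$.
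\end{theorem}

Case (b) is Theorem 5 of \cite{N}, freed from its eigenvalue condition and valid in all dimensions. An arbitrary part of an arbitrary smooth boundary is not enough.

\begin{example}\rm
Let $K$ contain the unit ball, and let $Y$ contain an open piece $\D$ of the plane $x_d=0$. Let $v_1$ be real, supported in the unit ball and not even in $x_d$. Let $v_2$ be its mirror image. Then $R_1^+=R_2^+$ on $\D\times\D$.
\end{example}

\begin{remark}\rm
We do not settle the case of two general complex potentials without symmetry, when the surrounding surface is real-analytic or touches the supports.
\end{remark}

All five theorems use the following rigidity property. For a ball $B$, let $\mathcal S_v$ be the space of $u\in L^2(B)$ with $L_vu=0$ in $B$, and put
\begin{equation}\label{beta}
\beta(u_1,u_2)=\int_B q\,u_1u_2\,dx,\qquad q=v_2-v_1,\quad u_j\in\mathcal S_{v_j}.
\end{equation}

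\begin{proposition}
Let $d\ge2$, and let $v_1,v_2\in L^\infty(B)$ be complex. If $\beta$ has finite rank, then $v_1=v_2$.
\end{proposition}

For $d\ge3$ this is known. It is stated for Dirichlet-to-Neumann maps in \cite[Theorem D]{AlSS}, where it is traced to earlier work on ``property C with constraints''. The case $d=2$ is left open there.

\section{Preliminaries}

\subsection{Some facts of direct scattering}

We write $\langle u,f\rangle$ for the extension of $\int uf$, and $(u,f)=\langle u,\bar f\rangle$. A radiation solution $u$ has a far field $\F u\in L^2(\mathbb S^{d-1})$, which we normalize by
\[
u(r\theta)=\kappa^{-1/2}r^{(1-d)/2}e^{i\kappa r}\big(\F u(\theta)+O(1/r)\big).
\]
By Rellich's lemma, a radiation solution in $\U$ with $\F u=0$ vanishes in $\U$.

Under \eqref{v1}, \eqref{v2}, the operator $R_v^+$ maps $H^{-1}_{\rm comp}$ continuously to $H^1_{\rm loc}$. It is symmetric with respect to $\langle\cdot,\cdot\rangle$, and $R_1^+-R_2^+=R_1^+qR_2^+$. If $\bar v$ also satisfies \eqref{v2}, the incoming resolvent is $R_v^-=(R_{\bar v}^+)^*$. Green's formula gives
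\begin{gather}
\big((R_v^+-R_v^-)f,g\big)=2i\,(\F R_v^+f,\F R_{\bar v}^+g),\label{green1}\\
\Im(R_v^+f,f)=\|\F R_v^+f\|^2-\int\Im v\,|R_v^+f|^2dx.\label{green2}
\end{gather}
Let $X$ be the Hilbert space of all $f\in H^{-1}(\RR^d)$ supported in $Y$. By elliptic regularity, $R_v^\pm-(1-\Delta)^{-1}$ maps $X$ continuously to $H^2_{\rm loc}$. Hence
\begin{equation}\label{comp}
(R_v^\pm f,g)-(f,g)_{H^{-1}}\quad\text{is a compact form on }X.
\end{equation}

We also recall a result of \cite{SU}. Let $d\ge3$, $v\in L^\infty(B)$, $\zeta\in\mathbb C^d$, $\zeta\cdot\zeta=0$. For large $|\zeta|$ there is a solution
\begin{equation}\label{cgo}
e^{i\zeta\cdot x}(1+r)\in\mathcal S_v,\qquad \|r\|_{L^2(B)}\le C/|\zeta| .
\end{equation}

\subsection{Sources on $Y$}

\begin{lemma}\label{point}
Let $Q$ map $H^{-1}_{\rm comp}$ continuously to $C\cap H^1_{\rm loc}$, and let its kernel satisfy $Q(x,\cdot)\in C\cap H^1_{\rm loc}$ for each $x$. If the kernel vanishes on $Y\times Y$, then $(Qf,g)=0$ for all $f,g\in X$.
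\end{lemma}

\begin{proof}
A real function $h\in C\cap H^1_{\rm loc}$ that vanishes on $Y$ is the $H^1_{\rm loc}$ limit, as $\varepsilon\to0$, of the functions $\operatorname{sgn}(h)(|h|-\varepsilon)_+$. These vanish near $Y$, so $X$ annihilates $h$. Apply this to the real and imaginary parts of $Q(x,\cdot)$, $x\in Y$, to get $Qf=0$ on $Y$. Then apply it to $Qf$.
\end{proof}

The regularity assumptions hold for $Q=\Im R_v^+$ when $v$ is real, because $Qf$ and $Q(x,\cdot)$ then solve $L_vu=0$. If $d\le3$, they hold for $Q=R_1^+qR_2^+$ and its imaginary part with complex potentials, because $R_1^+(x,\cdot)\in L^2_{\rm loc}$ and $H^2_{\rm loc}\subset C$.

Let $\mathcal V$ be the space of $u\in H^1_{\rm loc}(\RR^d)$ such that $\chi u\in H^1_0(\U)$ for all $\chi\in C_c^\infty(\RR^d)$. Its elements and their gradients vanish a.e. on $K$, and $X$ annihilates $\mathcal V$. For $h\in H^1_{\rm loc}$ there is a unique $\E h\in h+\mathcal V$ which is a radiation solution of the Helmholtz equation in $\U$. Indeed, the variational form of this exterior Dirichlet problem is Fredholm of index zero for any $\U$, and it is injective by Rellich's lemma. The function $\E h$ depends only on the values of $h$ near $K$.

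The operator $T=\F\E:H^1(\RR^d)\to L^2(\mathbb S^{d-1})$ is compact and vanishes on $C_c^\infty(\RR^d\setminus Y)$. So the range of $T^*$ lies in $X$. Let $X_0$ be its closure. Note that $TR_v^+f=\F R_v^+f$ for $f\in X$.

From now on $B$ is a ball containing $K$, unless stated otherwise.

\begin{lemma}\label{source}
For $u\in\mathcal S_v$ put $f_u=L_v\E u$. Then $f_u$ and $\overline{f_u}$ belong to $X_0$, $\|f_u\|_{H^{-1}}\le C\|u\|_{L^2(B)}$, and $R_v^+f_u=u$ a.e. on $K$. In particular,
\begin{equation}\label{betaR}
\beta(u_1,u_2)=\big((R_1^+-R_2^+)f_{u_2},\overline{f_{u_1}}\big).
\end{equation}
\end{lemma}

\begin{proof}
The distribution $f_u$ vanishes in $\U$ and in the interior of $K$, so $f_u\in X$. The bound follows from interior regularity. By \eqref{v2}, $R_v^+f_u=\E u$, which equals $u$ a.e. on $K$. Together with $R_1^+-R_2^+=R_1^+qR_2^+$ this gives \eqref{betaR}.

Let $h\in\ker T$, so that $\E h=0$ in $\U$. Near $K$ we have $f_u=L_vu'$ with $u'=\E u-u$. Hence
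\[
\langle h,f_u\rangle=\langle\E h,f_u\rangle=\int\big(\nabla\E h\cdot\nabla u'+(v-\kappa^2)(\E h)u'\big)dx=0,
\]
since the first factors vanish in $\U$ and the second ones vanish a.e. on $K$. In the same way $\langle\bar h,f_u\rangle=0$. Thus $f_u$ and $\overline{f_u}$ annihilate $\ker T$, that is, they lie in $X_0$.
\end{proof}

\subsection{The identity of Agaltsov, Hohage and Novikov}

Suppose that $v$ and $\bar v$ satisfy \eqref{v1}, \eqref{v2}. Define compact operators on $L^2(\mathbb S^{d-1})$ by
\[
M^\pm=TR_v^\pm T^*,\qquad A=\tfrac12(M^++M^-),\qquad P=\tfrac1{2i}(M^+-M^-).
\]
Then
\begin{equation}\label{AP}
A^2=P-P^2 .
\end{equation}
This is proved in \cite{AHN1} for real $v$, under regularity and spectral assumptions. In our setting, \eqref{green1} gives $P=M^-M^+$, that is, $(I-2iM^-)(I+2iM^+)=I$. By compactness the two factors are inverse to each other. So $M^+$ and $M^-$ commute, and $A^2+P^2=M^-M^+=P$.

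\subsection{Complex angular momentum}

Continuation in the angular momentum goes back to Regge \cite{Re}; see \cite{Ra} for its use in uniqueness proofs. We need it in regions slightly smaller than a half-plane. In this subsection $\nu=x+iy$ and
\[
w(\nu)=\nu\log\frac{2\nu}{e\kappa},\qquad \Re w=x\log\frac{2|\nu|}{e\kappa}-y\arg\nu .
\]
Fix $a>e\kappa+2$, and then $b$ larger than the finite number $\sup_{x=a}(\Re w+\frac\pi4|y|)$. Put
\[
\Pi=\{x>a\},\qquad \Theta=\{\nu\in\Pi:\ \Re w>b\},\qquad \Theta^\pm=\Theta\cup\{\nu\in\Pi:\ \pm y<1\}.
\]

\begin{lemma}\label{carlson}
Let $W^\pm$ be holomorphic in $\Theta^\pm$. Suppose that, for some $C$ and $n$,
\[
|W^\pm|\le C|\nu|^n\ \text{ in }\Theta^\pm,\qquad |W^+-W^-|\le C|\nu|^ne^{-2\Re w}\ \text{ in }\Theta .
\]
If $W^+(l+\delta)$ is real for a fixed $\delta\in\RR$ and all large integers $l$, then $W^+=W^-$ in $\Theta$.
\end{lemma}

\begin{proof}
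For $c\in\{0,\pi/4\}$ let $w_c=w-ic\nu$ and $\Theta_c=\{\nu\in\Pi:\Re w_c>b\}$. Since $\Re w_c'>0$ and $\Pi$ is convex, $w_c$ is injective. Also $w_c\to\infty$ as $\nu\to\infty$, and $\Re w_c<b$ on $\partial\Pi$. Hence $w_c$ maps $\Theta_c$ properly, and so conformally, onto the half-plane $\Re w_c>b$.

Let $\widetilde W(\nu)=\overline{W^+(\bar\nu)}$, which is holomorphic in $\Theta^-$. The function $\nu^{-n}(W^+-\widetilde W)$ is bounded in $\Theta=\Theta_0$ and vanishes at the points $l+\delta$. We have $w(l+\delta)\sim l\log l$ and $\sum1/(l\log l)=\infty$, so the Blaschke condition fails. Therefore $W^+=\widetilde W$ in $\Theta$.

Now let $c=\pi/4$ and $F=\nu^{-n}(\widetilde W-W^-)$. This function is bounded in $\Theta^-$, and $|F|\le Ce^{-2\Re w}$ in $\Theta$. Since $\Re w_c=\Re w+cy$, the closure of $\Theta_c$ lies in $\Theta^-$. On the boundary curve $w_c=b+it$ we have $x=o(|y|)$ and $t\sim y\log|y|$ as $|t|\to\infty$. On its part with $y<0$ we have $\Re w=b+c|y|$. Thus $\log|F|\le-c|t|/\log|t|$ for large negative $t$, and
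\[
\int\frac{\log|F|}{1+t^2}\,dt=-\infty .
\]
A bounded holomorphic function in a half-plane with this property is zero \cite{Ko}. So $F=0$ in $\Theta_c$, and hence in $\Theta$.
\end{proof}

For $\alpha\in\RR$ and $k>0$, let $\lambda^\pm(\nu,k)$ be the logarithmic derivatives at $r=1$ of the outgoing and incoming solutions of
\begin{equation}\label{coul}
-\psi''+\Big(\frac{\nu^2-1/4}{r^2}+\frac\alpha r\Big)\psi=k^2\psi .
\end{equation}

\begin{lemma}\label{jost}
Let $k=\kappa$. If $a$ and then $b$ are large enough, the functions $\lambda^\pm$ are holomorphic in $\Theta^\pm$, and
\[
|\lambda^\pm+\nu|\le|\nu|/4\ \text{ in }\Theta^\pm,\qquad |\lambda^+-\lambda^-|\le C|\nu|e^{-2\Re w}\ \text{ in }\Theta .
\]
If $\alpha=0$, this holds uniformly for $0<k\le\kappa$.
\end{lemma}

\begin{proof}
First let $\operatorname{dist}(\nu,\frac12\mathbb Z)\ge\frac18$ and $x\ge a-1$. Equation \eqref{coul} has the solutions $\phi_{\pm\nu}=r^{1/2\pm\nu}\sum_{j\ge0}c_jr^j$, where $c_0=1$, $c_{-1}=0$ and $j(j\pm2\nu)c_j=\alpha c_{j-1}-k^2c_{j-2}$. Since $j|j\pm2\nu|\ge|\nu|/4$ for $j\ge1$, we get
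\[
\phi_{\pm\nu}(1)=1+O(1/|\nu|),\qquad \phi'_{\pm\nu}(1)=\pm\nu+O(1).
\]
Put $\eta=\alpha/2k$. In terms of Kummer's function $U$, the outgoing solution is
\[
\psi^+=\frac{\Gamma(\frac12+\nu+i\eta)}{\Gamma(2\nu)}(-2ik)^{2\nu}r^{\nu+1/2}e^{ikr}\,U(\tfrac12+\nu+i\eta,\,1+2\nu,\,-2ikr).
\]
It is holomorphic in the whole half-plane $x>0$. The connection formula \cite[13.2.42]{DLMF} gives $\psi^+=\phi_{-\nu}+\sigma^+\phi_\nu$. By the reflection and Stirling formulas,
\[
\sigma^+=(-2ik)^{2\nu}\frac{\Gamma(-2\nu)\Gamma(\frac12+\nu+i\eta)}{\Gamma(2\nu)\Gamma(\frac12-\nu+i\eta)}
=-e^{-i\pi\nu}\frac{\cos\pi(\nu-i\eta)}{\sin2\pi\nu}\Big(\frac{ek}{2\nu}\Big)^{2\nu}\big(1+O(1/|\nu|)\big).
\]
Hence $|\sigma^+|\le Ce^{\pi(y-|y|)-2\Re w}$. This is at most $Ce^{-2b}$ in $\Theta$, and at most $C(e\kappa/2|\nu|)^{2x}$ for $y\le1$. So $\psi^+(1)-1$ and $\psi^{+\prime}(1)/\nu+1$ are as small as we wish in both sets.

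The incoming solution is $\psi^-=\phi_{-\nu}+\sigma^-\phi_\nu$, with $\sigma^-(\nu)=\overline{\sigma^+(\bar\nu)}$. Therefore
\[
\psi^{+\prime}\psi^--\psi^+\psi^{-\prime}=2\nu(\sigma^+-\sigma^-)=O\big(|\nu|e^{-2\Re w}\big).
\]
These bounds extend to the excluded discs by the maximum principle, and the lemma follows.
\end{proof}

\section{Proof of Proposition 1}

We extend $q$ by zero outside $B$.

\subsection{Case $d\ge3$}

We include the short argument. Take orthonormal vectors $e,e',e''$ and $s,t\in\RR$. Use \eqref{cgo} with
\[
\zeta_1=se+\sqrt{\tau^2-s^2}\,e'+i\tau e'',\qquad \zeta_2=te-\sqrt{\tau^2-t^2}\,e'-i\tau e''.
\]
As $\tau\to\infty$, $\beta(u_1,u_2)$ tends to $J(s+t)$, where $J(s)=\int qe^{ise\cdot x}dx$. So the kernel $J(s+t)$ has finite rank, and there is a non-trivial relation $\sum c_jJ(s_j+t)\equiv0$. Thus $J$ is the Fourier transform of an $L^1$ function whose product with a non-zero trigonometric sum vanishes. Hence $J=0$. Since $e$ is arbitrary, $q=0$.

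\subsection{Case $d=2$}

We use solutions of Bukhgeim's type \cite{Bu}. The phase has several critical points, as in \cite{IUY}, and we average over its translates, as in \cite{BIY}. Identify $\RR^2$ with $\mathbb C$, and put $V_j=v_j-\kappa^2$. Let $\partial^{-1},\bar\partial^{-1}$ be the Cauchy transforms on $B$. They are compact on $L^2(B)$, whose norm we denote by $\|\cdot\|$.

Suppose that $q\ne0$, and fix any $N$. Put
\[
\Phi(z)=\lambda^{-1}e^{\lambda z}-z,\qquad \psi=2\Re\Phi .
\]
The critical points of $\Phi$ are $c_j=2\pi ij/\lambda$, $j\in\mathbb Z$, and $\Phi''$ has no zeros. Fix $\lambda>0$ so large that
\begin{equation}\label{pos}
q(p+c_1)\cdots q(p+c_N)\ne0\quad\text{for all $p$ in a subset of $B$ of positive measure.}
\end{equation}
This is possible because translations are continuous in $L^1$. Choose polynomials $a_1,\dots,a_N$ such that $a_j(c_j)=1$ and $a_j(c_n)=0$ whenever $n\ne j$ and $|c_n|\le\operatorname{diam}B$. Below, $\Phi,\psi,a_j$ are evaluated at $z-p$, with $p\in B$.

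The mixed Hessian of $\psi(z-p)$ is non-degenerate. By H\"ormander's $L^2$ bound for oscillatory integral operators \cite{Ho}, for each smooth function $a$,
\begin{equation}\label{osc}
\Big\|\int_Be^{i\tau\psi}a(z-p)h(z)\,dz\Big\|_{L^2(B,dp)}\le C\tau^{-1}\|h\| .
\end{equation}
We draw two consequences. First,
\begin{equation}\label{main2}
\frac{\lambda\tau}{\pi}e^{-2i\tau/\lambda}\int_Bq\,e^{i\tau\psi}a_j\bar a_k\,dz\ \longrightarrow\ \delta_{jk}\,q(p+c_j)\quad\text{in }L^2(B,dp).
\end{equation}
This follows from stationary phase if $q\in C_c^\infty(B)$, and from \eqref{osc} by density in general. Second, for $h\in L^\infty(B)$,
\begin{equation}\label{avg}
\int_B\big\|\partial^{-1}(e^{i\tau\psi}ah)\big\|^2dp=O(\tau^{-2}\log\tau),
\end{equation}
and the same holds for $\bar\partial^{-1}$. To see this, split the Cauchy kernel at distance $1/\tau$ from its pole. The near part contributes $O(1/\tau)$ pointwise. The far part has $L^2$ norm $O(\sqrt{\log\tau})$, and \eqref{osc} applies to it.

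Hence we can fix $p$ as in \eqref{pos} and a sequence $\tau\to\infty$ with two properties. The limits \eqref{main2} hold at $p$. Both Cauchy transforms of $e^{i\tau\psi}ah$ are $o(\tau^{-1/2})$ in $L^2(B)$, for all $a\in\{a_j,\bar a_j\}$ and $h\in\{q,V_1,V_2\}$.

The function $u_1^j=e^{i\tau\Phi}(a_j+r_j)$, with $r_j=\bar\partial^{-1}(e^{-i\tau\psi}g_j)$, belongs to $\mathcal S_{v_1}$ if
\[
4g_j=\partial^{-1}(e^{i\tau\psi}V_1a_j)+\partial^{-1}e^{i\tau\psi}V_1\bar\partial^{-1}(e^{-i\tau\psi}g_j).
\]
Multiplication by $e^{i\tau\psi}V_1$ tends to zero in the weak operator topology, and here it stands between two compact operators. So the operator in the last term tends to zero in norm. The equation is therefore solvable, with $\|g_j\|+\|r_j\|=o(\tau^{-1/2})$. Interchanging $\partial$ and $\bar\partial$ gives $u_2^k=e^{i\tau\bar\Phi}(\bar a_k+r_k')\in\mathcal S_{v_2}$ with the same bounds. Now
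\[
\int_B qe^{i\tau\psi}\bar a_kr_j=-\int_B\bar\partial^{-1}(qe^{i\tau\psi}\bar a_k)\,e^{-i\tau\psi}g_j=o(1/\tau).
\]
The term containing $a_jr_k'$ is $o(1/\tau)$ in the same way, and so is the term containing $r_jr_k'$. By \eqref{main2} and \eqref{pos}, a multiple of the matrix $\beta(u_1^j,u_2^k)$ tends to an invertible diagonal matrix. So $\beta$ has rank at least $N$, for every $N$. \qed

\section{Proof of Theorem 1}

Let $M_j^\pm,A_j,P_j$ be the operators of Subsection 3.3 for $v_j$. Since $v_j$ is real, $A_j$ is self-adjoint, and $P_j=T(\Im R_j^+)T^*$. By \eqref{data} and Lemma \ref{point}, $P_1=P_2$. By \eqref{AP}, $A_1^2=A_2^2$, and so $|A_1|=|A_2|$.

By \eqref{comp}, $\Re(R_j^+f,f)\ge0$ on a subspace of finite codimension in $X$. Since $(A_je,e)=\Re(R_j^+T^*e,T^*e)$, the negative part $|A_j|-A_j$ has finite rank. Therefore
\[
T(R_1^+-R_2^+)T^*=A_1-A_2=(|A_2|-A_2)-(|A_1|-A_1)
\]
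has finite rank. By continuity, the form $((R_1^+-R_2^+)f,g)$ has finite rank on $X_0$. By Lemma \ref{source}, $\beta$ has finite rank. Proposition 1 gives $v_1=v_2$. \qed

\section{Proof of Theorem 2}

We first show that many solutions are visible on any set of positive measure.

\begin{lemma}\label{many}
Let $v\in L^\infty(B)$, and let $Z\subset B$ have positive measure. There are $c,C>0$ such that, for all large $N$, the bound $\|u\|_{L^2(B)}\le e^{CN}\|u\|_{L^2(Z)}$ holds on a subspace of $\mathcal S_v$ of dimension at least $cN^{d-1}$.
\end{lemma}

\begin{proof}
Let $\omega_p(x)=e^{-N|x-p|^2}$. The space $\mathcal H$ of harmonic polynomials of degree at most $N$ has dimension $D\ge c_0N^{d-1}$. Take a basis $e_j$ of homogeneous polynomials, orthonormal in $L^2(\RR^d,\omega_0^2dx)$, and put $k=\omega_0^2\sum|e_j|^2$. If $e_j$ has degree $l$, then
\[
\int|x|^2|e_j|^2\omega_0^2\,dx=\frac{l+d/2}{2N}\le1 .
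\]
Hence $\int_{|x|\le2}k\ge3D/4$. Averaging over $p$ in the $2$-neighbourhood of $B$, we find such a $p$ with $\int_Zk(x-p)dx\ge2\gamma D$, where $\gamma>0$ does not depend on $N$.

The space $\mathcal H$ is translation invariant. So the last integral is the trace of the form $\|\omega_ph\|^2_{L^2(Z)}$ relative to $\|\omega_ph\|^2_{L^2(\RR^d)}$ on $\mathcal H$. The eigenvalues lie in $[0,1]$. Therefore
\begin{equation}\label{conc}
\|\omega_ph\|^2_{L^2(Z)}\ge\gamma\|\omega_ph\|^2_{L^2(\RR^d)}
\end{equation}
on a subspace of dimension at least $\gamma D$.

Next, $Q=\omega_p^{-1}\Delta\omega_p=\sum Q_j^2$, where $Q_j=\partial_j-2N(x_j-p_j)$ and $[Q_j^*,Q_k]=4N\delta_{jk}$. Thus
\[
Q^*Q-QQ^*=\sum_j\big(16NQ_jQ_j^*+32N^2\big)\ge N^2 .
\]
This gives the Carleman estimate $\|\omega_p^{-1}\Delta\chi\|\ge N\|\omega_p^{-1}\chi\|$ for $\chi\in C_c^\infty(B)$. For large $N$ it holds for $L_{\bar v}$ with $N/2$ in place of $N$. By duality, $L_v$ has a linear right inverse $G$ in $B$ with $\|\omega_pGf\|\le2N^{-1}\|\omega_pf\|$.

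For $h$ as in \eqref{conc} put $u=h-G((v-\kappa^2)h)\in\mathcal S_v$. For large $N$,
\[
\|\omega_pu\|_{L^2(Z)}\ge\tfrac12\sqrt\gamma\,\|\omega_ph\|_{L^2(\RR^d)}\ge\tfrac14\sqrt\gamma\,\|\omega_pu\|_{L^2(B)} .
\]
The map $h\mapsto u$ is thus injective, and the lemma follows from $e^{-CN}\le\omega_p\le1$ on $B$.
\end{proof}

Suppose that $\Im v_2\le-\delta<0$ on a set $Z\subset K$ of positive measure. By Lemma \ref{point}, $\Im(R_1^+f,f)=\Im(R_2^+f,f)$ for $f\in X$. Then \eqref{green2} and Lemma \ref{source} give
\begin{equation}\label{abs}
\delta\|u\|^2_{L^2(Z)}\le\|\F R_1^+f_u\|^2,\qquad u\in\mathcal S_{v_2}.
\end{equation}
The far field $\F R_1^+f(\theta)$ is a constant multiple of $\langle e^{-i\kappa\theta\cdot x},f-v_1R_1^+f\rangle$. By Taylor's formula, it lies within $C^n\|f\|_{H^{-1}}/n!$ of the space of polynomials in $\theta$ of degree less than $n$. On the sphere this space has dimension $O(n^{d-1})$.

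Take $n=\lfloor\varepsilon N\rfloor$ with $\varepsilon>0$ small and fixed. The subspace of Lemma \ref{many} then contains a $u\ne0$ for which $\F R_1^+f_u$ is orthogonal to these polynomials. For this $u$, \eqref{abs} gives $\sqrt\delta\,e^{-CN}\le C^n/n!$. This is false for large $N$. So $v_2$ is real, and Theorem 1 applies. \qed

\section{Proof of Theorem 3}

We use cylindrical coordinates $(\rho,\vartheta,z)$. After a dilation, $K\subset\{\rho<1\}$. We take $B$ centred on the axis. A function or distribution is in mode $m$ if its dependence on $\vartheta$ is $e^{im\vartheta}$. All operators of Section 3 preserve modes.

\subsection{Continuation in the mode number}

Take $\alpha=0$ in Lemma \ref{jost}, and take $a^2\ge4\|v_j\|_\infty$. Let $\nu\in\Theta^\pm$ and $0\ne\mu\le\kappa^2$. For $h\in L^2((0,1),\rho\,d\rho)$, let $u=g^\pm(\nu,\mu)h$ be the finite energy solution of
\[
-u''-\rho^{-1}u'+(\nu^2\rho^{-2}-\mu)u=h .
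\]
If $\mu<0$, we solve on $(0,\infty)$, extending $h$ by zero. If $\mu>0$, we solve on $(0,1)$ with $u'(1)=(\lambda^\pm(\nu,\sqrt\mu)-\frac12)u(1)$.

Multiply the quadratic form of this problem by $\bar\nu/|\nu|$ and take the real part. By Lemma \ref{jost} the boundary term is non-negative. So the result is at least
\[
\frac{\Re\nu}{2|\nu|}\,n(u)^2,\qquad n(u)^2=\int\big(|u'|^2+(|\nu|^2\rho^{-2}+|\mu|)|u|^2\big)\rho\,d\rho .
\]
On $(0,1)$ we have $\|u\|_\infty\le n(u)$ and $\|u\|_2\le(|\nu|^2+|\mu|)^{-1/2}n(u)$. By the Lax--Milgram lemma, $g^\pm$ is well defined and holomorphic in $\nu$, and
\begin{equation}\label{g}
\|g^\pm\|_{2\to2}\le\frac2{a^2},\qquad \|g^\pm\|_{2\to\infty}\le\frac{2|\nu|}{(|\nu|^2+|\mu|)^{1/2}} .
\end{equation}
For $\mu<0$ we have $g^+=g^-$. For $\mu>0$ and $\nu\in\Theta$, the two forms differ only in the boundary term. This gives
\begin{equation}\label{gdiff}
\|g^+-g^-\|_{2\to\infty}\le C|\nu|\,|\lambda^+-\lambda^-|\le C|\nu|^2e^{-2\Re w}.
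\end{equation}

Let $G^\pm(\nu)$ be the Fourier multiplier in $z$ with symbol $g^\pm(\nu,\kappa^2-\xi^2)$, acting on the space $\mathcal L=L^2((0,1)\times\RR,\rho\,d\rho\,dz)$. It is symmetric and has norm at most $2/a^2$. The second bound in \eqref{g} is square integrable in $\xi$. So for each $p=(\rho,z)$ with $0<\rho<1$ we have $(G^\pm h)(p)=\langle h,\ell_p^\pm\rangle$, where $\ell_p^\pm\in\mathcal L$ is holomorphic in $\nu$ and has norm $O(|\nu|)$. For two such points $p,p'$ put
\[
W^\pm(\nu)=\big\langle\ell_p^\pm,\ \big[v_2(I+G^\pm v_2)^{-1}-v_1(I+G^\pm v_1)^{-1}\big]\ell_{p'}^\pm\big\rangle .
\]
The inverses are given by convergent Neumann series. By \eqref{g} and \eqref{gdiff}, $W^\pm$ satisfy the bounds of Lemma \ref{carlson}.

For an integer $|m|>a$, separation of variables shows that $G^\pm(|m|)$ is the free resolvent $R_0^\pm$ in mode $m$. In these modes the Neumann series therefore defines $R^\pm$ for both $v_j$ and $\bar v_j$, and \eqref{green1}, \eqref{comp}, \eqref{AP} hold there. Moreover, the kernel of $R_1^\pm-R_2^\pm$ in mode $m$ is $(2\pi)^{-1}W^\pm(|m|)e^{im(\vartheta-\vartheta')}$.

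Let $p,p'$ correspond to circles in $Y$. The coefficient $W^+(|m|)$ is the same for $m$ and $-m$, so \eqref{data} shows that it is real. By Lemma \ref{carlson}, $W^+(|m|)=W^-(|m|)$ for all integers $|m|\in\Theta$. Thus, in these modes, the kernel of $(R_1^+-R_2^+)-(R_1^--R_2^-)$ vanishes on $Y\times Y$; at points of the axis it vanishes because $m\neq0$. By Lemma \ref{point} and \eqref{AP},
\begin{equation}\label{high}
P_1=P_2,\qquad A_1^2=A_2^2\qquad\text{in mode $m$, for all large }|m| .
\end{equation}

\subsection{Recovery of the potential}

The compact form \eqref{comp} has norm tending to zero in mode $m$ as $|m|\to\infty$. So there is $m_0$ such that, in each mode with $|m|\ge m_0$, we have \eqref{high} and
\[
\Re(A_je,e)\ge\tfrac12\|T^*e\|^2_{H^{-1}} .
\]
In such a mode put $D=A_1-A_2$, so that $A_1D+DA_2=0$. Suppose that $s=\|D\|>0$. Since $D$ is compact, there are unit vectors with $De=se'$ and $D^*e'=se$. Then
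\[
0=\big((A_1D+DA_2)e,e'\big)=s\big[(A_1e',e')+(A_2e,e)\big].
\]
This forces $T^*e=0$, and hence $De=0$, a contradiction. So $M_1^+=M_2^+$ in all modes $|m|\ge m_0$.

Let $\Pi_0$ be the projection onto the modes $|m|<m_0$. The modes of a solution are again solutions. By Lemma \ref{source},
\begin{equation}\label{low}
\beta(u_1,u_2)=\beta(\Pi_0u_1,\Pi_0u_2).
\end{equation}
Write $x=(x',z)$. Fix $\eta\in\RR^2$ and a real $s$ with $|s|<|\eta|$. For large $\tau$ there are $\xi_1,\xi_2\in\RR^2$ with $|\xi_1|=\tau$, $|\xi_2|=\tau+s$ and $\xi_1+\xi_2=\eta$. By \eqref{cgo} there are solutions
\[
u_1=e^{i\xi_1\cdot x'-\tau z}(1+r_1),\qquad u_2=e^{i\xi_2\cdot x'+(\tau+s)z}(1+r_2).
\]
As $\tau\to\infty$, the left side of \eqref{low} tends to $\int qe^{i\eta\cdot x'+sz}dx$. The right side tends to zero. Indeed, $\Pi_0$ commutes with functions of $z$, and $\Pi_0e^{i\xi_j\cdot x'}\to0$ in $L^2(B)$ because the Bessel functions $J_m$ decay. So the integral vanishes on an open set of pairs $(\eta,s)$. It is an entire function of $(\eta,s)$, and hence $q=0$. \qed

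\section{Proof of Theorem 4}

After a dilation, $r_1=1$. Put $V_j=\tilde v_j-\kappa^2$. For $\Re\nu>0$, the regular radial solution is $\varphi_j=r^{\nu+1/2}y_j$, where
\[
y_j(r)=1+\frac1{2\nu}\int_0^r\big(1-(s/r)^{2\nu}\big)sV_jy_j\,ds,\qquad y_j'(r)=\int_0^r(s/r)^{2\nu+1}V_jy_j\,ds .
\]
So for large $a$ the function $m_j(\nu)=\varphi_j'(1)/\varphi_j(1)$ is holomorphic in $\Pi$, and $|m_j-\nu|\le|\nu|/4$. With $\lambda^\pm=\lambda^\pm(\nu,\kappa)$ put
\[
W^\pm=\frac1{m_1-\lambda^\pm}-\frac1{m_2-\lambda^\pm}.
\]
By Lemma \ref{jost}, these functions satisfy the bounds of Lemma \ref{carlson}.

The partial wave expansion of the Green function \cite[Section 3]{AHN2} shows that $R_j^+$, restricted to the unit sphere, acts on spherical harmonics of degree $l$ as multiplication by $(m_j-\lambda^+)^{-1}$ at $\nu=l+\frac12$. Hence \eqref{data} implies that $W^+(l+\frac12)$ is real. Lemma \ref{carlson} gives $W^+=W^-$ in $\Theta$, that is,
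\[
(\lambda^+-\lambda^-)(m_1-m_2)(m_1+m_2-\lambda^+-\lambda^-)=0 .
\]
The first factor is non-zero for real $\nu$, since $\psi^+$ and $\psi^-$ are linearly independent. The third has modulus at least $3|\nu|$. So $m_1=m_2$ at $\nu=l+\frac12$ for all large $l$. For these $l$,
\[
\int_0^1(\tilde v_2-\tilde v_1)\varphi_1\varphi_2\,dr=(m_2-m_1)\varphi_1(1)\varphi_2(1)=0 .
\]
Expanding solutions in spherical harmonics, we see that $\beta$ has finite rank in the unit ball. Proposition 1 completes the proof. \qed

\section{Proof of Theorem 5}

Let $\mathcal N(\D)$ be the real vector space of radiation solutions $\psi$ in $\U$ with $\Im\psi=0$ on $\D$. We claim that it has finite dimension.

If $\Im\psi$ vanishes on an open set, it vanishes in $\U$ by analyticity. Then $\F\psi=0$, and so $\psi=0$. This special case of the idea of \cite{N} is all that we need.

In case (a) we use a theorem of Malgrange \cite[Chapter VI, Proposition 3.11]{Ma}: a germ of a $C^\infty$ manifold contained in a real-analytic germ of the same dimension is real-analytic. If $0\ne\psi\in\mathcal N(\D)$, it applies to the zero set of $\Im\psi$ and shows that $\D$ is analytic. So $\mathcal N(\D)=0$.

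In case (b), $\Im\psi$ vanishes on all of $\partial\mathcal B$, by analyticity if $\D$ is only a part of it. So $\psi\mapsto\Im\psi|_{\mathcal B}$ maps $\mathcal N(\D)$ injectively into the kernel of $\Delta+\kappa^2$ in $H^1_0(\mathcal B)$, which has finite dimension. This proves the claim.

The kernel $W=R_1^+-R_2^+$ on $\U\times\U$ is a radiation solution in each variable. For $y\in\D'$ we have $W(\cdot,y)\in\mathcal N(\D)$. Consider the finite real combinations $\mu$ of point masses in $\U$. Those that annihilate $\Im\psi$ for all $\psi\in\mathcal N(\D)$ form a subspace of finite codimension. For $\mu$ in this subspace,
\[
\int W(x,\cdot)\,d\mu(x)\in\mathcal N(\D').
\]
Hence the functions $W(x,\cdot)$, $x\in\U$, span a space of finite dimension. That is, $W$ has finite rank on $\U\times\U$.

Take $\chi\in C_c^\infty(B)$ equal to $1$ near $K$. For $u_j\in\mathcal S_{v_j}$, the function $h_j=L_{v_j}(\chi u_j)$ is supported in $\U$, and $R_j^+h_j=\chi u_j$. So
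\[
\beta(u_1,u_2)=\iint W(x,y)h_1(x)h_2(y)\,dx\,dy
\]
has finite rank. Proposition 1 gives $v_1=v_2$. \qed

\end{document}
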